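# Nearly Efficient Auto-bidding Auctions Without Value Information, and the Exact Barrier 2 − 1/n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Mao, Mirrokni and Zuo obtain nearly optimal welfare from auto-bidders by using boosts computed from the bidders' values. We show that, under return-on-spend constraints, the auction needs no information about values. For every ε, an anonymous auction with one scalar bid per query and small rebates obtains a 1 − ε fraction of the optimal welfare in every pure equilibrium. If every query interests two bidders, rebates are unnecessary, and the guarantee holds for welfare and revenue in every correlated equilibrium. With budgets, or for standard rebate-free auctions on arbitrary instances, the optimal price of anarchy for n value maximizers is exactly 2 − 1/n. We prove that pure equilibria exist in all these cases.

## 1. Model and prior work

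There are $n\ge2$ bidders and $m$ queries. Each query has one slot, except in Section 8. Bidder $i$ has values $v_{ij}\ge0$ and a budget $B_i\in(0,\infty]$. Every bidder values some query, and every query is valued by some bidder. A query is *contested* if at least two bidders value it positively. We write $v_{\min},v_{\max}$ for the smallest and largest positive values.

An auction runs separately on each query and sees only the messages submitted there. It returns winning probabilities, or *shares*, $x_{ij}$ and expected payments $p_{ij}$. Put
$$V_i=\sum_jv_{ij}x_{ij},\qquad P_i=\sum_jp_{ij}.$$
Bidder $i$ maximizes $V_i-\lambda_iP_i$, where $\lambda_i\in[0,1]$, subject to the *feasibility* constraint $P_i\le\min(V_i,B_i)$. She is a *value maximizer* if $\lambda_i=0$.

Liquid welfare is $W=\sum_i\min(V_i,B_i)$, and OPT is its maximum over randomized allocations. Revenue is $\mathrm{Rev}=\sum_iP_i$. Feasibility gives $\mathrm{Rev}\le W\le\mathrm{OPT}$.

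We use three solution concepts, each requiring all bidders to be feasible.

- In a *pure equilibrium*, nobody has a feasible, strictly profitable deviation.
- In a *correlated equilibrium*, bids are random, $V_i$ and $P_i$ are expectations, and a deviation may depend on the bidder's own bids. This includes mixed equilibria.
- In a pure *γ-equilibrium* of value maximizers, no feasible deviation gains more than $\gamma V_i$.

The price of anarchy (PoA) is the supremum of $\mathrm{OPT}/W$ over instances and pure equilibria.

### Previous results

**With value information.** Deng et al. [1] obtain a fraction $(a+1)/(a+2)$ of OPT using boosts equal to $a$ times the true values. They note that revenue vanishes as $a\to\infty$. Balseiro et al. [2] use approximate value signals.

**Without value information.** For value maximizers without budgets, second-price and first-price auctions have PoA 2 [3, 5]. For two bidders, randomization gives about 1.89 (Mehta [4]) and 1.8 (Liaw, Mehta and Perlroth [5]). Both papers prove a lower bound tending to 2 as $n\to\infty$, for γ-equilibria and under regularity assumptions on the auction.

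Liaw, Mehta and Zhu [6] allow budgets. They obtain 1.8 for two bidders and a bound approaching 2 for any number, the latter by allocating in proportion to a large power of the bids. The survey [7] asks for an auction with PoA below 2 and for the PoA as a function of $n$.

We also recall a 2026 result of Y. Cai and coauthors, whose text we have been unable to check. It shows that power-proportional first-price auctions achieve an optimal $3/2$ for two bidders and $2-1/(4n+1)$ for $n$ bidders. We claim no priority for the constant $3/2$.

Thắng [8] states a bound of $1+O(1)/(n-1)$ under an additional assumption. That mechanism charges a fee even to a bidder who bids zero and receives nothing. In our auctions a zero bid never costs anything, and near-efficiency holds for every $n\ge2$.

## 2. Results

Consider the following anonymous, scale-invariant auctions on bids $b_i\ge0$:
$$x_i=\frac{b_i^r}{\sum_kb_k^r},\qquad p_i=b_i\bigl(x_i-(1+\sigma)\min(x_i,\eta)\bigr).$$
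If all bids are zero, the query is unsold. Fix $\varepsilon\in(0,1/2]$. We use three members of this family.

| Auction | $r$ | $\eta$ | $\sigma$ | Payment rule |
|---|---|---|---|---|
| **Q** | $n-1$ | $0$ | $0$ | The winner pays her bid. |
| **F** | $64n/\varepsilon^2$ | $\varepsilon/(8n)$ | $0$ | The first $\eta$ of each share is free. |
| **R** | $64n/\varepsilon^2$ | $\varepsilon/(8n)$ | $1$ | The first $\eta$ of each share earns a rebate. |

In Q only, we also allow a bid $0^+$, so that a lone bidder has a cheapest winning bid. It counts as zero if any bid is positive. Otherwise, those bidding $0^+$ share the query equally for free.

**Theorem 1 (near-efficiency on all instances).** Without budgets, R has a pure equilibrium on every instance, and every pure equilibrium satisfies $W\ge(1-\varepsilon)\mathrm{OPT}$. If at least one query is contested, then also $\mathrm{Rev}\ge(1-\varepsilon)\mathrm{OPT}$.

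**Theorem 2 (no rebates).** Suppose there are no budgets and every query is contested. Then F has a pure equilibrium, and:

(a) Every correlated equilibrium satisfies $W\ge\mathrm{Rev}\ge(1-\varepsilon)\mathrm{OPT}$.

(b) If on each query the second-highest value is at least $\delta>0$ times the highest, every γ-equilibrium of value maximizers satisfies
$$W\ge\mathrm{Rev}\ge\Bigl(1-2\varepsilon-\frac{32n\gamma}{\varepsilon\delta}\Bigr)\mathrm{OPT}.$$

Our lower bounds allow arbitrary message sets and assume no anonymity, monotonicity or continuity. Call an auction *admissible* if it has a pure equilibrium on every instance $I_v$, which consists of one query and $n$ value maximizers with common value $v>0$ and no budgets. Call it *standard* if:

- payments are nonnegative;
- each bidder has an opt-out message that always costs zero;
- when all others opt out, each bidder has a message maximizing her share, and this maximum is positive.

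**Theorem 3 (the exact barrier).** Consider $n\ge2$ value maximizers.

(a) With or without budgets, Q has a pure equilibrium on every instance, and its PoA is at most $2-1/n$.

(b) With budgets, every admissible auction has PoA at least $2-1/n$, even if it pays rebates.

(c) Without budgets, every admissible standard auction has PoA at least $2-1/n$.

Since Q is admissible and standard, it is exactly optimal in both settings. This answers the question of [7] for every $n$.

**Theorem 4 (position auctions).** For position auctions without budgets, there is an auction with two numbers per bidder per query that uses no value information and always has a pure equilibrium. Every pure equilibrium satisfies $W\ge\mathrm{Rev}\ge(1-\varepsilon)\mathrm{OPT}$.

### The idea, and credit for the methods

Welfare is lost when a bidder wins some queries cheaply and spends the surplus on queries that others value more. The free share makes even a weak rival bid just below the leader. The leader then cannot lower her bid without losing share quickly, so she bids nearly her value or more on every query.

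Rewarding a runner-up is the idea of premium auctions [9]. Letting agents set one another's prices is classical in Nash implementation [10]. The allocation rule is quasi-proportional, as in [6]. Section 5 argues from the bottom of the bid distribution, as in [11]. Our lower bounds adapt the $2-1/n$ construction of Caragiannis and Voudouris [12] for budgeted utility maximizers with concave valuations, together with the uncontested queries of [4, 5].

Sections 3–6 prove the bounds in Theorems 1–3, and Section 7 proves their existence claims. Section 8 proves Theorem 4.

## 3. Preliminaries

We use two kinds of profitable deviation.

- **Bargain.** A change with $\Delta V>0$ and $\Delta P<\Delta V$ is profitable. It is feasible whenever it respects the budget.
- **Saving.** Suppose a bidder can strictly lower her payment without lowering her value, and can then raise her value at arbitrarily small cost. Doing both is feasible and profitable.

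Fix a query and a bidder, and suppose $h=(\sum_{k\ne i}b_k^r)^{1/r}>0$. To obtain share $x\in[0,1)$, she bids and pays
$$b(x)=h\Bigl(\frac{x}{1-x}\Bigr)^{1/r},\qquad C(x)=b(x)\bigl(x-(1+\sigma)\min(x,\eta)\bigr).$$
Put
$$w(x)=1+\frac1{r(1-x)},\qquad\kappa=1+\frac\varepsilon2.$$

**Lemma 5.** The function $C$ is continuous and tends to infinity as $x\to1$. On $[0,\eta]$ it is nonincreasing, and in R it is strictly decreasing there. On $[\eta,1)$ it is increasing and convex, with $C'(x)\le b(x)w(x)$. In Q this is an equality, and $C'(0)=0$.

*Proof.* On $[0,\eta]$ we have $C=-\sigma xb(x)$. Let $d=(1+\sigma)\eta\le1/8$. For $x>\eta$, the identity $b'=b/(rx(1-x))$ gives
$$C'=b\Bigl(1+\frac{x-d}{rx(1-x)}\Bigr),\qquad C''=\frac{b\,\bigl[2x(1-x)+(x-d)(1/r-1+2x)\bigr]}{rx^2(1-x)^2}.$$
The bound on $C'$ follows. If $x\ge d$, then $C'>0$, and the second term in the bracket is at least $-x(1-x)$. If $\eta<x<d$, we are in R, so $r\ge2$ and both factors of that term are negative. In that case $|x-d|\le x$ and $r(1-x)>1$ also give $C'>0$. ∎

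In F and R we have $w(x)\le\kappa$ for $x\le1-\eta/4$. So if $h>0$ and a bidder raises her bid to $b'$, ending with share at most $1-\eta/4$, then
$$\Delta p\le\kappa b'\,\Delta x.\tag{1}$$

**Lemma 6.** Let $M$ be the highest bid on a query and $S=(\sum_ib_i^r)^{1/r}$. The revenue from the query is at least $n^{-1/r}S$ in Q, and at least $(1-\varepsilon/2)M$ in F and R.

*Proof.* Assume $M>0$. By the power mean inequality,
$$\sum_ib_ix_i=\frac{\sum_ib_i^{r+1}}{\sum_ib_i^r}\ge n^{-1/r}S.$$
In F and R this is at least $(1-(\ln n)/r)M\ge(1-\varepsilon/4)M$. The deductions from it total at most $2n\eta M=\varepsilon M/4$. ∎

Since $(1-\varepsilon/2)/\kappa\ge1-\varepsilon$, in F and R we obtain
$$M\ge\max_iv_{ij}/\kappa\quad\Longrightarrow\quad\sum_ip_{ij}\ge(1-\varepsilon)\max_iv_{ij}.\tag{2}$$

## 4. The guarantee of Theorem 1

Fix a pure equilibrium of R. Every query receives a positive bid. Otherwise, a bidder who values it could win it by bidding half her value, which is a bargain.

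Call bidder $i$ *hungry* if $x_{ij}<1$ for some $j$ with $v_{ij}>0$. If nobody is hungry, then $W=\mathrm{OPT}$ and no query is contested, so we are done.

Suppose bidder $k$ is hungry. She can raise her value at arbitrarily small cost, so she must be unable to save money without losing value. This has two consequences on every query $j$, including those she does not value.

1. Some opponent bids positively. Otherwise she could halve her bid, keep the whole query and pay less.
2. Her share is at least $\eta$. Otherwise, by Lemma 5, raising it to $\eta$ would strictly lower her payment.

Every other bidder therefore has share at most $1-\eta$ on every query. Each of them values some query, so all bidders are hungry. Applying the same argument to each shows that all shares lie in $[\eta,1-\eta]$.

If $\kappa b_{ij}<v_{ij}$, then by (1) a small increase in $b_{ij}$ is a bargain. Hence $b_{ij}\ge v_{ij}/\kappa$ for all $i,j$. Summing (2) over queries gives $W\ge\mathrm{Rev}\ge(1-\varepsilon)\mathrm{OPT}$. ∎

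A hungry value maximizer has $P_i=V_i$, since she would spend any slack. So her rebates act as credits toward other queries, and she receives no net payment.

## 5. The guarantees of Theorem 2

### Correlated equilibria

Fix a query and drop its index. Let bidders 1 and 2 have the two highest values, $v_1\ge v_2>0$. For a deviation that only raises $i$'s bid on this query, put $D_i=v_i\Delta x_i-\Delta p_i$. In F such a deviation has $\Delta p_i\ge0$, so it is a bargain if $\mathbb E D_i>0$. Equilibrium therefore requires $\mathbb E D_i\le0$.

**Step 1: both bids are bounded away from zero.** Let $t=v_2/(5n)$. Consider the two separate deviations $b_i\mapsto\max(b_i,t)$ for $i=1,2$. If $\min(b_1,b_2)\ge t$, then $D_1=D_2=0$. We claim that $D_1+D_2>0$ at every other bid profile.

First suppose that some bid is at least $t$. A bidder who raises her bid to $t$ strictly gains share and ends with share at most $1/2$. By (1) and $\kappa t<v_2$, she has $D_i>0$.

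Now suppose that all bids are below $t$. Since $p_i=b_i(x_i-\eta)_+$, we have $\Delta p_i\le t\Delta x_i+(t-b_i)$, and so
$$D_i\ge(v_2-t)\Delta x_i-(t-b_i).$$
Let $\ell\in\{1,2\}$ have the lower of the two bids, so $x_\ell\le1/2$. With $h^r=\sum_{k\ne\ell}b_k^r\le(n-1)t^r$,
$$\Delta x_\ell=(1-x_\ell)\frac{t^r-b_\ell^r}{t^r+h^r}\ge\frac{t-b_\ell}{2nt}.$$
This formula also holds when all bids are zero. Therefore
$$D_1+D_2\ge(t-b_\ell)\Bigl(\frac{5n-1}{2n}-2\Bigr)>0.$$

The claim and $\mathbb E(D_1+D_2)\le0$ imply that $b_1,b_2\ge t$ almost surely. Let $L>0$ be the essential infimum of $b_1$.

**Step 2: the rival stays close.** Put $z=L(\eta/(1-\eta))^{1/r}$. Whenever $b_2<z$, raising it to $z$ strictly increases bidder 2's share. Since $b_1\ge L$ almost surely, the new share is at most $\eta$, so it is free. Hence $b_2\ge z$ almost surely.

**Step 3: the leader bids nearly her value.** Suppose $\kappa L<v_1$. Since $L^r/(L^r+z^r)=1-\eta$, there is $L'>L$ with
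$$\kappa L'<v_1,\qquad\frac{(L')^r}{(L')^r+z^r}\le1-\frac\eta4.$$
By (1), the deviation $b_1\mapsto\max(b_1,L')$ has $D_1>0$ on the event $b_1<L'$, which has positive probability. It has $D_1=0$ elsewhere. This contradicts equilibrium.

Thus $b_1\ge v_1/\kappa$ almost surely, and (2) proves part (a). ∎

### Approximate equilibria

With the same labelling, call a query *bad* if its highest bid satisfies $M<(1-\varepsilon)v_1$. We show that on each bad query some bidder has a move with $\Delta V\ge\delta\eta v_1/4$ and $\Delta P\le\Delta V$.

- If all bids are zero, bidder 1 bids $v_1$.
- Otherwise, if $x_2<\eta/2$, bidder 2 raises her share to $\eta$ for free.
- Otherwise $x_1\le1-\eta/2$, and bidder 1 raises her share by $\eta/4$.

In the last case her new bid is at most $M(4n/\eta)^{1/r}$. We have
$$\ln(4n/\eta)\le2\ln(6n/\varepsilon)\le12n/\varepsilon\le r\varepsilon/4,$$
so this bid is at most $M/(1-\varepsilon/4)\le v_1/\kappa$. Then (1) gives $\Delta P\le\Delta V$.

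Each bidder can make all the moves assigned to her at once and remain feasible. Summing the γ-equilibrium conditions gives
$$\frac{\delta\eta}{4}\sum_{j\text{ bad}}\max_iv_{ij}\le\gamma\sum_iV_i\le\gamma\,\mathrm{OPT}.$$
By Lemma 6, each other query yields revenue at least $(1-2\varepsilon)\max_iv_{ij}$. Payments are nonnegative and $4/\eta=32n/\varepsilon$, so part (b) follows. ∎

## 6. The bounds of Theorem 3

In this section,
$$r=n-1,\qquad c=1-\frac1n,\qquad\beta=c+\frac1r.$$
Note that $w(x)>\beta$ for all $x\in[0,1)$. The upper bound rests on one inequality.

**Lemma 7.** For all $x\in(0,1)$ and $\alpha>\beta$,
$$\frac{w(x)}\alpha-c\,(nx)^{-1/r}\le\frac{x\,(w(x)-\beta)}{\alpha-\beta}.$$

*Proof.* Write $w=w(x)$. For $z\ge\beta$, define $\phi(z)=\sqrt z-\sqrt{x(z-\beta)}>0$. Since $\sqrt w=\phi(w)+\sqrt{x(w-\beta)}$, Cauchy–Schwarz gives
$$\frac w\alpha\le\frac{\phi(w)^2}\beta+\frac{x(w-\beta)}{\alpha-\beta}.$$
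It remains to show that $\phi(w)^2/\beta\le c(nx)^{-1/r}$.

Differentiating shows that $\phi$ decreases up to $z_*=\beta/(1-x)$ and increases afterwards. Let $w_0=w(1/n)=\beta/c$. We have
$$w-z_*=\frac{1/n-x}{1-x},$$
and $w_0-w$ has the same sign, because $w(\cdot)$ is increasing. So $w$ lies between $z_*$ and $w_0$. Using $w_0-\beta=w_0/n$, we get
$$\phi(w)\le\phi(w_0)=\sqrt{\beta/c}\,\bigl(1-\sqrt{x/n}\bigr).$$

Put $s=\sqrt{nx}$. The convex function $s^{-1/r}$ lies above its tangent at $s=1$, so
$$1-\sqrt{x/n}=c\Bigl(1-\frac{s-1}r\Bigr)\le c\,s^{-1/r}.$$
Hence $\phi(w)^2/\beta\le c\,s^{-2/r}=c(nx)^{-1/r}$. ∎

### The upper bound

Fix a pure equilibrium of Q and define
$$G_j=c\,n^{-1/r}\Bigl(\sum_ib_{ij}^r\Bigr)^{1/r}.$$
Lemma 6 gives $\sum_jG_j\le c\,\mathrm{Rev}$. We claim that every bidder with $V_i<B_i$ satisfies
$$\sum_jv_{ij}y_j\le V_i+\sum_jG_jy_j\qquad\text{for all }y\in[0,1]^m.\tag{3}$$

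Fix such a bidder and drop her index. Her budget is slack, since $P\le V<B$. Let $J$ be the set of queries that she values and on which some opponent bids positively.

She wins every valued query outside $J$ in full, since otherwise a tiny positive bid is a bargain. Thus $v_jy_j\le v_jx_j$ for all $j\notin J$, and we may assume $J\ne\emptyset$. For $j\in J$ we have $x_j<1$, and $C_j'(0)=0$ forces $x_j>0$.

She can raise her value on $J$ at arbitrarily small cost. This has three consequences.

1. She has no slack, so $P=V$.
2. She pays nothing outside $J$. Otherwise, halving a bid there would be a saving.
3. The ratio $C_j'(x_j)/v_j$ takes a single value $\alpha$ on $J$. Otherwise, moving a little value from a query with a higher ratio to one with a lower ratio would be a saving.

With Lemma 5, these give
$$\sum_{j\in J}b_jx_j\ge\sum_{j\in J}v_jx_j,\qquad\alpha v_j=b_jw(x_j)\quad(j\in J).\tag{4}$$
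Some $j\in J$ has $b_j\ge v_j$, so $\alpha\ge w(x_j)>\beta$.

Apply Lemma 7 at $x_j$ and multiply by $b_j$. Since $b_jc(nx_j)^{-1/r}=G_j$, we obtain
$$v_j-G_j\le\frac{x_j(\alpha v_j-\beta b_j)}{\alpha-\beta}.$$
The right side is nonnegative because $w(x_j)>\beta$. So it also bounds $y_j(v_j-G_j)$. Summing over $J$ and using (4),
$$\sum_{j\in J}y_j(v_j-G_j)\le\frac{\alpha\sum_Jv_jx_j-\beta\sum_Jb_jx_j}{\alpha-\beta}\le\sum_{j\in J}v_jx_j.$$
This proves (3).

A bidder with $V_i\ge B_i$ already makes her largest possible contribution to liquid welfare. Apply (3) to every other bidder, taking $y$ to be her part of an optimal allocation. Each query is allocated at most once, so
$$\mathrm{OPT}\le W+\sum_jG_j\le W+c\,\mathrm{Rev}\le\Bigl(2-\frac1n\Bigr)W.\qquad∎$$

### The lower bounds

Take an admissible auction and a pure equilibrium of $I_v$, with outcome $(x,p)$. Relabel the bidders so that $x_1\le1/n$, and put $X=\sum_{k\ge2}x_k\le1-x_1$. Feasibility gives $p_k\le vx_k$ for all $k$.

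**Part (b).** Give each bidder $k\ge2$ with $x_k>0$ a new value $H\ge v$ and the budget $vx_k$. The old profile is still feasible. A feasible profitable deviation by such a bidder would have $x_k'>x_k$ and $p_k'\le vx_k\le vx_k'$. It would then have been feasible and profitable in $I_v$. So the profile remains an equilibrium, with $W=v(x_1+X)$.

Allocating $vx_k/H$ to each $k\ge2$ and the rest to bidder 1 gives liquid welfare tending to $v(1+X)$ as $H\to\infty$. The PoA is therefore at least
$$\frac{1+X}{x_1+X}=1+\frac{1-x_1}{x_1+X}\ge2-\frac1n,$$
where a zero denominator means that the PoA is infinite.

**Part (c).** Let $s_k>0$ be the largest share bidder $k$ can get when the others opt out. Let $q_k$ be her payment at a fixed message attaining it.

Build an instance with $n$ queries. Only bidder 1 values query 1, at $v$. For $k\ge2$, only bidder $k$ values query $k$, at $(vx_k+q_k+1)/s_k$. On query 1, play the equilibrium of $I_v$. On query $k\ge2$, bidder $k$ sends her maximizing message and the others opt out.

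Each bidder $k\ge2$ is feasible and receives the largest value available to her. Bidder 1 can gain neither value nor money on the other queries, so a feasible profitable deviation for her would give one in $I_v$. The profile is therefore an equilibrium.

Its welfare is at most $v+\sum_k(q_k+1)$, where the sum does not depend on $v$. Also $\mathrm{OPT}-W\ge v(1-1/n)$. Letting $v\to\infty$ proves the bound. ∎

## 7. Existence of equilibria in Theorems 1–3

**Participants.** In R, every bidder participates on every query. In F and Q, a bidder participates only on queries she values. She bids zero elsewhere, which is optimal because payments are nonnegative. In Q, the only bidder who values an uncontested query bids $0^+$ and wins it free. We treat that value as a constant and remove the query. Every remaining query has at least two participants.

**The fixed point.** Choose $K>n\sum_{ij}v_{ij}$ and a number $\tau\in(0,K)$ specified below. Consider profiles $b$ in which all participants' bids lie in $[\tau,K]$. Then every opposing norm $h_{ij}(b)$ is at least $\tau$.

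Against $b$, bidder $i$ chooses shares $y_{ij}$ at the costs of Lemma 5. Replacing a share below $\eta$ by $\eta$ never hurts her. Costs are uniformly bounded below and tend uniformly to infinity as a share tends to 1. So she loses nothing by choosing shares in $[\eta,\bar y]$, for a suitable $\bar y<1$ independent of $b$.

Her objective is concave and her constraints are convex. The constraints can be satisfied strictly, by taking all shares equal to $\eta$ in F and R, or all shares small and positive in Q. Her feasible set therefore varies continuously with $b$. By Berge's theorem, her set of optimal choices is nonempty and upper hemicontinuous in $b$. It is also convex.

Define the *desired bids*
$$\hat b_{ij}=h_{ij}(b)\Bigl(\frac{y_{ij}}{1-y_{ij}}\Bigr)^{1/r}.$$
Kakutani's theorem gives a pair $(b,y)$ such that $y$ is optimal against $b$, and $b$ equals $\hat b$ clipped to $[\tau,K]$. If no clipping occurs, then $b$ produces the shares $y$ and is an equilibrium.

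**No clipping from below in F and R.** Put $\mu=v_{\min}/\kappa$ and $\tau=\eta^{1/r}\mu$. Suppose the highest bid $M$ on some query is below $\mu$. Then nothing on that query is clipped from above, so every actual share satisfies $x_{ij}\ge y_{ij}\ge\eta$. Hence $y_{ij}\le1-\eta$ for every participant. For a bidder who values the query, the absence of bargains gives
$$v_{ij}\le\kappa\hat b_{ij}\le\kappa M<v_{\min},$$
a contradiction. So $M\ge\mu>\tau$. Any participant bidding $\tau$ then has $h_{ij}\ge\mu$, and hence $\hat b_{ij}\ge\mu\eta^{1/r}=\tau$.

**No clipping from below in Q.** Put
$$\mu=v_{\min}\min\Bigl\{1,\frac{\min_iB_i}{m\,v_{\max}}\Bigr\},\qquad\tau=\frac\mu3.$$
We claim that $C_{ij}'(y_{ij})\ge\mu$ at every optimal choice. Suppose not. If the budget is slack, slightly raising $y_{ij}$ is a bargain. If it is tight, some query $\ell$ costs at least $B_i/m$, so convexity gives $C_{i\ell}'(y_{i\ell})\ge B_i/m$. Then $C_{i\ell}'/v_{i\ell}>C_{ij}'/v_{ij}$, and moving a little value from $\ell$ to $j$ is a saving. This proves the claim.

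If $y_{ij}\le1/2$, then $w(y_{ij})\le3$, so $\hat b_{ij}\ge\mu/3=\tau$. If $y_{ij}>1/2$, then $\hat b_{ij}\ge h_{ij}\ge\tau$.

**No clipping from above.** A bid clipped to $K$ is a highest bid, so its actual share lies in $[1/n,y_{ij}]$. Since $1/n>\eta$, cost is increasing on that interval. Each bidder's actual payment is therefore at most her planned payment, and $\mathrm{Rev}\le\sum_{ij}v_{ij}$. But by Lemma 6, every query has nonnegative revenue, and a query with a bid of $K$ has revenue at least $K/n$. This contradicts the choice of $K$. ∎

## 8. Position auctions: proof of Theorem 4

Let each query have a compact, convex, downward-closed set $\mathcal X\subseteq[0,1]^n$ of feasible allocations that contains the unit vectors. This includes randomized position auctions, with the top slot's weight normalized to 1. Write $\Phi(b)=\max_{x\in\mathcal X}b\cdot x$, and note that $\Phi(b)\ge\max_ib_i$.

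**A smooth allocation rule.** Put $\theta=\varepsilon/4$ and choose $\rho\in(0,1)$ with $n^{1-1/\rho}\ge1-\theta$. Let $Y(b)$ maximize $\sum_i(b_iY_i)^\rho$ over $\mathcal X$, subject to $Y_i=0$ whenever $b_i=0$.

By strict concavity, $Y(b)$ is unique, and it is continuous among profiles with a given support. If $b_i>0$ then $Y_i>0$, because $z^\rho$ has infinite slope at zero. Adding the optimality inequalities for two values of $b_i$ shows that $Y_i$ is nondecreasing in $b_i$. Finally, $\|z\|_1\le\|z\|_\rho\le n^{1/\rho-1}\|z\|_1$ gives
$$b\cdot Y(b)\ge(1-\theta)\Phi(b).$$

**The auction.** Bidder $i$ submits a bid $b_i\ge0$ and a guess $g_i>0$ of $b_{i+1}$, with indices taken cyclically. Let $f(z)=z^k/(z^k+\theta)$, where $k=\theta^{-2}$. Set
$$x_i=Y_i(b)\,f(b_i/g_{i-1}),\qquad p_i=b_ix_i-\int_0^{b_i}x_i(z)\,dz-\frac\theta n\min\Bigl(g_i,\frac{b_{i+1}^2}{g_i}\Bigr),$$
where $x_i(z)$ is her allocation when she bids $z$. Thus each guess acts as a soft reserve price for the next bidder.

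The allocation $x_i$ is continuous and strictly increasing in $b_i$, and it does not depend on $g_i$. The payment is Myerson's truthful payment [13] minus a rebate. When $b_{i+1}>0$, the rebate is uniquely maximized at $g_i=b_{i+1}$.

**Efficiency.** We have $f(1)\ge1-\theta$ and $\int_0^1f\le1/(\theta(k+1))\le\theta$. If every positive bid on a query is guessed correctly, monotonicity of $Y_i$ therefore gives
$$\sum_ip_i\ge(1-2\theta)\,b\cdot Y(b)-\theta\max_ib_i\ge(1-\varepsilon)\Phi(b).\tag{5}$$

Every bidder can always raise her value at arbitrarily small cost. So in equilibrium every positive bid is guessed correctly, since correcting a guess would be a saving. Raising a bid to $b'$ costs at most $b'\Delta x$, so the absence of bargains gives $b_{ij}\ge v_{ij}$. Summing (5) over queries proves $W\ge\mathrm{Rev}\ge(1-\varepsilon)\mathrm{OPT}$.

**Existence.** Take $A$ large and let $A_i=\min(A,1/\lambda_i)$, with $1/0=\infty$. For $\alpha\in\prod_i[1,A_i]$, use the bids $b_{ij}=\alpha_iv_{ij}$. Guess positive bids correctly, and guess 1 for zero bids. Brouwer's theorem gives a fixed point of the map sending each $\alpha_i$ to $\alpha_i+V_i-P_i$, clipped to $[1,A_i]$.

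Whenever $\alpha_i=1$ we have $P_i<V_i$. So at the fixed point $P_i\le V_i$ for all $i$, with equality unless $\alpha_i=A_i$. By (5),
$$(1-\varepsilon)\alpha_iv_{\min}\le\mathrm{Rev}\le\sum_{\ell,j}v_{\ell j},$$
so $\alpha_i<A$ when $A$ is large. Each bidder therefore has either $\lambda_i\alpha_i=1$, or both $P_i=V_i$ and $\alpha_i>1$.

By truthfulness and the optimality of her guesses, every deviation satisfies $\Delta P\ge\alpha_i\Delta V$. It thus gains at most $(1-\lambda_i\alpha_i)\Delta V$. A profitable deviation needs $\lambda_i\alpha_i<1$ and $\Delta V>0$. But then $P_i=V_i$ and $\Delta P>\Delta V$, so the deviation is infeasible. ∎

## 9. Scope

These are complete-information equilibrium results, as in [3–6]. The auction knows nothing about values, but bidders respond to one another's bids. This is a stronger behavioral assumption than the undominated bidding used in [1]. The guarantees for correlated and approximate equilibria are proved only under the hypotheses of Theorem 2. We make no claim about the convergence of bidding dynamics.

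## References

1. Y. Deng, J. Mao, V. Mirrokni, S. Zuo. Towards efficient auctions in an auto-bidding world. WWW 2021.
2. S. Balseiro, Y. Deng, J. Mao, V. Mirrokni, S. Zuo. Robust auction design in the auto-bidding world. NeurIPS 2021.
3. G. Aggarwal, A. Badanidiyuru, A. Mehta. Autobidding with constraints. WINE 2019.
4. A. Mehta. Auction design in an auto-bidding setting: Randomization improves efficiency beyond VCG. WWW 2022.
5. C. Liaw, A. Mehta, A. Perlroth. Efficiency of non-truthful auctions under auto-bidding. arXiv:2207.03630.
6. C. Liaw, A. Mehta, W. Zhu. Efficiency of non-truthful auctions in auto-bidding with budget constraints. arXiv:2310.09271.
7. G. Aggarwal et al. Auto-bidding and auctions in online advertising: A survey. arXiv:2408.07685.
8. Nguyễn Kim Thắng. Efficiency of proportional mechanisms in online auto-bidding advertising. arXiv:2604.12799.
9. J. Goeree, T. Offerman. The Amsterdam auction. Econometrica, 2004.
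10. L. Hurwicz. Outcome functions yielding Walrasian and Lindahl allocations at Nash equilibrium points. Review of Economic Studies, 1979.
11. M. Feldman, B. Lucier, N. Nisan. Correlated and coarse equilibria of single-item auctions. arXiv:1601.07702.
12. I. Caragiannis, A. Voudouris. The efficiency of resource allocation mechanisms for budget-constrained users. arXiv:1707.03551.
13. R. Myerson. Optimal auction design. Mathematics of Operations Research, 1981.
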